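\documentclass[11pt]{amsart}
\usepackage{fullpage,amsmath,amssymb}
\newcommand{\D}{\mathbb D}
\newcommand{\C}{\mathbb C}
\newcommand{\R}{\mathbb R}
\newcommand{\cB}{\mathcal B}
\newcommand{\cQ}{\mathcal Q}
\newcommand{\cP}{\mathcal P}
\newcommand{\cA}{\mathcal A}
\newcommand{\cK}{\mathcal K}
\newcommand{\cV}{\mathcal V}
\newcommand{\cN}{\mathcal N}
\newcommand{\cE}{\mathcal E}
\newcommand{\fk}{\mathfrak k}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\ad}{ad}
\DeclareMathOperator{\Aut}{Aut}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{df}[thm]{Definition}
\newtheorem{rem}[thm]{Remark}
\numberwithin{equation}{section}

\title{Bounded differentials and negative curvature on the Hitchin section}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\begin{abstract}
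Dai and Li asked whether a Higgs bundle in the Hitchin section over the unit disk has bounded differentials exactly when its harmonic map is uniformly negatively curved. They proved this for cyclic and subcyclic Higgs bundles. We prove it in every rank for all tuples of differentials outside a closed nowhere dense subset of the Banach space of bounded tuples, both for harmonic maps and for minimal surfaces. The result is quantitative and descends to closed surfaces of large injectivity radius. After averaging the curvature over unit balls, the equivalence holds with no exception.
\end{abstract}
\maketitle
\tableofcontents

\section{Introduction}
Wan \cite{Wan} proved that a harmonic diffeomorphism of the hyperbolic disk $(\D,g_\D)$ is quasi-conformal exactly when its Hopf differential is bounded. Benoist and Hulin \cite{BH} found the counterpart for cubic differentials: a complete hyperbolic affine sphere conformal to $\D$ has bounded Pick differential exactly when it is uniformly negatively curved. There are similar statements for quartic and sextic differentials \cite{LT,DL22}.

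The theorems of Wan and Benoist--Hulin concern the lowest ranks of the Hitchin section \cite{Hit}. A tuple $q=(q_2,\dots,q_r)$ of holomorphic differentials on $\D$ defines a Higgs bundle $(E,\phi)$ of rank $r$. Li and Mochizuki \cite{LM23} constructed on it a real harmonic metric, which we call \emph{canonical} (Theorem \ref{LM}). This gives a harmonic map
\[f:\D\to N=SL(r,\R)/SO(r),\]
which is conformal when $q_2=0$. The tuples that are bounded with respect to $g_\D$ form a Banach space $\cB$, and for them the canonical metric is unique. Let $\cB_0\subset\cB$ be the subspace $q_2=0$. Where $f$ is an immersion, we write $g_f$ for the induced metric and $K^N_\sigma$ for the sectional curvature of $N$ along the tangent plane $\sigma$.

Dai and Li \cite{DL22} asked whether $q$ is bounded if and only if the curvature of $g_f$ is at most a negative constant. This is a uniform version of their \emph{negative curvature conjecture} for closed surfaces, which says that the harmonic map of a Hitchin representation is never tangent to a flat; see \cite{DL19} and \cite[Conjectures 9.1 and 9.3]{Li}. They proved both statements when the only nonzero differential is $q_r$ or $q_{r-1}$. Sagman and To\v si\'c \cite{ST} extended the cyclic case of the conjecture to other Lie groups. In those cases the harmonic metric is diagonal, and the proofs apply the maximum principle to a Toda system. For a general tuple there is no such reduction.

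Our main result extends the equivalences of \cite[Theorem 1.1]{DL22} to almost the whole Hitchin section.

\begin{thm}\label{main}
Let $r\ge3$. There is a closed nowhere dense set $\cE\subset\cB$, with $\cE\cap\cB_0$ nowhere dense in $\cB_0$, that has the following property. Let $q\notin\cE$ be any tuple of holomorphic differentials on $\D$, bounded or not, and let $f$ come from a canonical metric. Then the following are equivalent:
\begin{enumerate}
\item $q$ is bounded with respect to $g_\D$;
\item $f$ is an immersion and $g_f$ is bi-Lipschitz to $g_\D$;
\item $f$ is a quasi-conformal immersion and $K^N_\sigma\le-\delta$ for some $\delta>0$;
\item $f$ is a quasi-conformal immersion and $K_{g_f}\le-\delta$ for some $\delta>0$.
\end{enumerate}
\end{thm}

The words ``quasi-conformal immersion'' are automatic when $q_2=0$. Theorem \ref{main} follows from a quantitative statement that also covers quotients of the disk.

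\begin{thm}\label{quant}
Given $r\ge3$ and $M,\epsilon>0$, there are $R,\delta>0$ with the following property. Let $X$ be a complete hyperbolic surface of injectivity radius at least $R$, and let $q$ be a tuple on $X$ with $\|q\|\le M$. Then there is a tuple $q'$ on $X$ with $\|q'-q\|\le\epsilon$ whose harmonic map $f:\D\to N$ is an immersion satisfying
\[\delta g_\D\le g_f\le\delta^{-1}g_\D,\qquad K_{g_f}\le K^N_\sigma\le-\delta .\]
If $q_2=0$, one can take $q_2'=0$.
\end{thm}

Surface groups are residually finite, so we obtain the following.

\begin{cor}
Let $q$ be a tuple on a closed hyperbolic surface and let $\epsilon>0$. On some finite cover, $q$ is within $\epsilon$ of a tuple that satisfies the negative curvature conjecture, with a curvature bound depending only on $r$, $\|q\|$ and $\epsilon$.
\end{cor}

\begin{rem}
We do not know whether $\cE$ is empty. In particular we do not settle the negative curvature conjecture for every Hitchin representation.
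\end{rem}

If the curvature is averaged, no exceptional set is needed. Let $g_f^{1,1}$ be the $(1,1)$-part of $f^*g_N$. It is a complete conformal metric, equal to $g_f$ when $q_2=0$. Put $\kappa=|[\phi,\phi^{*_h}]|^2/|\phi|^4$, which is a positive multiple of $-K_\sigma^N$ when $q_2=0$.

\begin{thm}\label{avg}
For every tuple $q$ on $\D$ and every canonical metric, the following are equivalent:
\begin{enumerate}
\item $q$ is bounded;
\item for some $\delta>0$, the integral of $\kappa$ over every unit ball of $g_f^{1,1}$ is at least $\delta$;
\item for some $\delta>0$, every unit ball of $g_f^{1,1}$ has total curvature at most $-\delta$;
\item $g_f^{1,1}$ is Gromov hyperbolic.
\end{enumerate}
\end{thm}

Theorem \ref{avg} is a compactness argument. The work lies in Theorem \ref{quant}, whose proof has two parts.

First we show that a \emph{flat point}, that is, a zero of $[\phi,\phi^{*_h}]$, cannot survive all perturbations of $q$. We perturb $q$ by highly oscillating differentials concentrated near $\partial\D$ and compute their interactions of order two and three. Survival of the flat point would force a Green function to decay faster than unique continuation allows. This borrows boundary determination \cite{KV} and higher order linearization \cite{LLLS,SaTz} from the theory of inverse problems.

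Second, we remove all flat points at once, with a uniform bound. We use the peak sections and the coloring of Donaldson \cite{Don}; see also \cite{Aur}. His local transversality lemma loses a logarithm at each step, which is too much on a space of exponential growth. We replace it by an induction on closed sets of pointed limits, modelled on the decomposition of critical sets in \cite{Morse}.

\subsection*{Organization of this paper}
Section \ref{tools} contains the avoidance principle and a unique continuation lemma. Section \ref{pre} describes how the canonical metric depends on $q$. In Section \ref{flat} we prove that flat points do not persist. The theorems above are proved in Section \ref{proofs}.

\section{Main tools}\label{tools}
Put $\rho=1-|z|^2$, so that $g_\D=4\rho^{-2}|dz|^2$ and its Laplacian is $\triangle=\rho^2\partial_z\partial_{\bar z}$. For a tuple $q$, set $|q|=\max_k\rho^k|q_k|$ and $\|q\|=\sup_\D|q|$. The group $\Aut(\D)$ acts isometrically by pull-back.

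Let $\cQ$ denote either $\cB$ or $\cB_0$. Let $\cP\subset\cQ$ consist of the tuples that are holomorphic near $\overline\D$. A bounded sequence converges \emph{weakly} if it converges locally uniformly. On a closed ball this topology is compact, and it is given by the metric
\[d(q,q')=\sup\rho\,|q-q'|\le\|q-q'\|.\]
By taking Fej\'er means, every $q\in\cQ$ is a weak limit of elements of $\cP$ of norm at most $\|q\|$.

\subsection{Uniform avoidance}
We write $z=x+iy$, and $D$ for differentiation with respect to $q$.

\begin{df}
A function $\psi$ on $\cQ\times\D$ with values in a finite-dimensional vector space is \emph{regular} if
\begin{itemize}
\item it is real analytic on $V\times\D$ for every finite-dimensional affine subspace $V\subset\cQ$;
\item each derivative $\partial_x^a\partial_y^bD^k\psi(q,z)[w_1,\dots,w_k]$ is jointly continuous when $q,w_1,\dots,w_k$ range over bounded sets with the weak topology.
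\end{itemize}
\end{df}

Suppose $\Psi$ is regular and $\R^2$-valued, $\Psi(q^0,z^0)=0$, and $d_z\Psi(q^0,z^0)$ is invertible. Let $M\ge\|q^0\|$. For small $\eta$, consider the convex open set
\begin{equation}\label{V}
\cV=\{q:\ \|q\|<M+1,\ d(q,q^0)<\eta\}.
\end{equation}
For each $q\in\cV$, the map $\Psi(q,\cdot)$ is an analytic chart onto a fixed square centered at $0$, and its domain contains a fixed neighborhood of $z^0$. Write $z(q)$ for the preimage of $0$. By implicit differentiation, $z(q)$ has the same analyticity and continuity properties as a regular function.

\begin{df}
Let $F$ be regular. Let $\cA$ be the smallest algebra of real functions that contains the components of $F$ and the real analytic functions of $z$, and is closed under $\partial_x$, $\partial_y$ and the derivatives $\partial_w$ in the directions $w\in\cP$. We say that $F$ has a \emph{persistent zero} if there are $q^0\in\cP$, $z^0\in\D$ and $\Psi\in\cA^2$ as above such that $F(q,z(q))=0$ for all $q$ near $q^0$.
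\end{df}

\begin{prop}\label{avoid}
Let $F$ be regular, with $|F(\gamma^*q,z)|=|F(q,\gamma z)|$ for all $\gamma\in\Aut(\D)$. Suppose $F$ has no persistent zero. Then for all $M,\epsilon>0$ there are $R,\delta>0$ with the following property. If the surface $\D/\Gamma$ has injectivity radius at least $R$, and $q\in\cQ$ is $\Gamma$-invariant with $\|q\|\le M-\epsilon$, then there is a $\Gamma$-invariant $q'\in\cQ$ with
\[\|q'-q\|\le\epsilon,\qquad \inf_{z\in\D}|F(q',z)|\ge\delta .\]
\end{prop}

Fix $M$. Let $\cK$ be the closed ball of radius $M$ in $\cQ$, with the metric $d$. Let $B$ be the closed hyperbolic unit disk about $0$, and let $Z\subset\cK\times B$ be the zero set of $F$.

A \emph{net} for $\Gamma$ is a set $S\subset\Aut(\D)$ with $\Gamma S=S$ such that the points $\gamma(0)$, $\gamma\in S$, are at mutual distance at least $1$ and the disks $\gamma(B)$ cover $\D$. Nets exist when the injectivity radius is at least $1$.

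Call a closed set $Y\subset\cK\times B$ \emph{avoidable} if for every $\epsilon>0$ there are $R\geq1$ and an open set $O\supset Y$ such that the following holds. For all $\Gamma$ and $q$ as in the proposition and every net $S$, there is a $\Gamma$-invariant $q'$ with $\|q'-q\|\le\epsilon$ and
\[(\gamma^*q',z)\notin O\qquad\text{for all }\gamma\in S,\ z\in B.\]

\begin{lem}\label{hyper}
Every nonempty closed set $Y\subset Z$ contains a point $(q^0,z^0)$ with the following property. There are $w\in\cP$ and a function $P(q)=\psi(q,z(q))$, with $\psi\in\cA$, on a set $\cV$ as in \eqref{V}, such that $\partial_wP(q^0)>0$ and $P(q)=0$ for all $(q,z)\in Y$ near $(q^0,z^0)$.
\end{lem}
\begin{proof}
For a nonempty relatively open $W\subset Y$, let $I(W)\subset\cA$ be the ideal of functions vanishing on $W$. Let $n\le2$ be the largest integer such that, for some $W$, there are $\Psi_1,\dots,\Psi_n\in I(W)$ whose differentials in $z$ are independent at some point of $W$. Complete them by affine functions of $z$ to a pair $\Psi=(\Psi_1,\Psi_2)$, and shrink $W$ so that $J=\det d_z\Psi$ does not vanish on $W$. By Cramer's rule,
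\[T_i=J\frac{\partial}{\partial\Psi_i},\qquad T_w=J\partial_w-\sum_i(\partial_w\Psi_i)T_i\quad(w\in\cP)\]
are derivations of $\cA$. By the maximality of $n$, the derivations $T_i$ with $i>n$ preserve $I(W)$.

For any base point $(q^0,z^0)\in W$, we can adjust the constants in the affine functions so that $\Psi(q^0,z^0)=0$. This does not change the derivations, and we have
\begin{equation}\label{Tw}
(T_w\psi)(q,z(q))=J\,\partial_w\big[\psi(q,z(q))\big].
\end{equation}

Suppose that every $T_w$ preserves $I(W)$. The components of $F$ lie in $I(W)$. So by \eqref{Tw} all derivatives of $q\mapsto F(q,z(q))$ at $q^0$ vanish in the directions $w\in\cP$. By weak continuity they vanish in all directions. By analyticity along segments, $F(q,z(q))=0$ on $\cV$. Since $\cV$ meets $\cP$, this gives a persistent zero, a contradiction.

Hence there are $w\in\cP$, $\psi\in I(W)$ and $(q^0,z^0)\in W$ with $T_w\psi(q^0,z^0)\ne0$. Put $P(q)=\psi(q,z(q))$. After a change of sign, $\partial_wP(q^0)>0$.

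Let $(q,z)\in W$ be near $(q^0,z^0)$. In the chart $\Psi(q,\cdot)$, the point $z$ lies on the connected slice $\Psi_1=\dots=\Psi_n=0$. The function $\psi(q,\cdot)$ vanishes to infinite order at $z$ along this slice, because the $T_i$ with $i>n$ preserve $I(W)$. So it vanishes on the slice, which contains $z(q)$. Thus $P(q)=0$.
\end{proof}

\begin{lem}\label{patch}
In Lemma \ref{hyper}, some closed neighborhood of $(q^0,z^0)$ in $Y$ is avoidable.
\end{lem}
\begin{proof}
Take the neighborhood small, and let $Y_1\subset\cK$ be its projection. Then $P=0$ on $Y_1$. For some $\eta_0,c>0$, the closed $2\eta_0$-neighborhood $Y_2$ of $Y_1$ in $\cK$ lies in $\cV$, and $\partial_wP\ge2c$ on $Y_2$.

For $\gamma\in S$ put $w_\gamma=(\gamma^{-1})^*w$. All degrees are at least two, so $|w_\gamma|(z)\le Ce^{-2\operatorname{dist}(z,\gamma(0))}$. A ball of radius $t$ contains $O(e^t)$ net points. Hence, for real numbers $|t_\gamma|\le1$, the sum $\sigma=\sum t_\gamma w_\gamma$ has norm at most a constant $C_0$.

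Suppose the points $\gamma(0)$ with $t_\gamma\ne0$ are at mutual distance at least $\Lambda$. For such $\gamma$, the tuple $\gamma^*\sigma-t_\gamma w$ is bounded and tends weakly to $0$ as $\Lambda\to\infty$, uniformly in all the data. Fix $\Lambda\geq1$ so that
\[|DP[\gamma^*\sigma-t_\gamma w]|\le c\quad\text{on }Y_2,\]
and take $R=\Lambda$. We can split $S$ into $\Gamma$-invariant classes, each $\Lambda$-separated, whose number is bounded in terms of $\Lambda$.

Consider one class. If $\gamma$ is in the class and $d(\gamma^*q,Y_1)<\eta_0$, let $t_\gamma=\pm1$ be such that $t_\gamma P(\gamma^*q)\ge0$, with $t_\gamma=1$ if $P(\gamma^*q)=0$. Otherwise let $t_\gamma=0$. For small $\eta>0$ put $q'=q+\eta\sigma$, which is $\Gamma$-invariant.

If $t_\gamma\ne0$, integration along the segment gives $|P(\gamma^*q')|\ge c\eta$. For the other $\gamma$ in the class, $d(\gamma^*q',Y_1)\ge\eta_0-C_0\eta$. Since $P$ is uniformly continuous on $Y_2$, there is $\delta(\eta)>0$ such that $d(\gamma^*q',Y_1)\ge\delta(\eta)$ throughout the class.

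Now treat the classes in turn, with parameters $\eta_1,\eta_2,\dots$ chosen so that
\[C_0\sum_j\eta_j\le\epsilon,\qquad C_0\sum_{j>i}\eta_j\le\tfrac12\delta(\eta_i).\]
At the end, all $\gamma^*q'$ are at distance at least $\frac12\min_i\delta(\eta_i)$ from $Y_1$.
\end{proof}

\begin{proof}[Proof of Proposition \ref{avoid}]
We first observe:
\begin{quote}
$(*)$ If $Y'\subset Y$ are closed, $Y'$ is avoidable, and every closed subset of $Y$ disjoint from $Y'$ is avoidable, then $Y$ is avoidable.
\end{quote}
Indeed, a perturbation of size $\epsilon/2$ avoids an open set $O'\supset Y'$. Choose a smaller open set $O''\supset Y'$ and $\eta\in(0,\epsilon/2)$ such that every further perturbation of size $\eta$ still avoids $O''$. Then use a perturbation of size $\eta$ to avoid $Y\setminus O''$. This proves $(*)$. In particular, finite unions of avoidable sets are avoidable.

Let $Y_*$ be the closed set of points of $Z$ that have no avoidable closed neighborhood in $Z$. By compactness, every closed subset of $Z$ disjoint from $Y_*$ is avoidable. If $Y_*\neq\emptyset$, Lemmas \ref{hyper} and \ref{patch} give a closed ball $U$, centered at a point of $Y_*$, such that $U\cap Y_*$ is avoidable. By $(*)$ the set $U\cap Z$ is avoidable, a contradiction.

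So $Y_*=\emptyset$ and $Z$ is avoidable. Finally, $|F|$ has a positive minimum on the complement of any open set $O\supset Z$, and the disks $\gamma(B)$ cover $\D$.
\end{proof}

\subsection{Unique continuation at infinity}
The next lemma is a simple case of a theorem of Mazzeo \cite{Maz}. Norms and covariant derivatives are those of $g_\D$.

\begin{lem}\label{UC}
Let $v$ be a section of a direct sum of powers of the canonical bundle, defined near $\partial\D$, with $|\nabla^*\nabla v|\le C(|v|+|\nabla v|)$. If $v$ and its first two derivatives are $O(\rho^s)$ for every $s$, then $v=0$ near $\partial\D$.
\end{lem}
\begin{proof}
We have $\triangle\log\rho=-1$. So for large $\tau$, the Bochner--Kodaira identity gives $\tau\int\rho^{-2\tau}|\psi|^2\le C\int\rho^{-2\tau}|\nabla^{0,1}\psi|^2$ for rapidly decaying sections $\psi$, and likewise with $\nabla^{1,0}$.

Let $\chi$ be a cutoff function equal to $1$ on $\{\rho\le\rho_0\}$. Apply these inequalities to $\chi v$, $\nabla^{1,0}(\chi v)$ and $\nabla^{0,1}(\chi v)$. We get
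\[\tau\int\rho^{-2\tau}\big(|\chi v|^2+|\nabla(\chi v)|^2\big)\le C\int\rho^{-2\tau}|\nabla^*\nabla(\chi v)|^2 .\]
For large $\tau$, the part of the right side over $\{\rho\le\rho_0\}$ is absorbed by the left side. The rest is $O(\rho_0^{-2\tau})$. Letting $\tau\to\infty$ gives $v=0$ on $\{\rho<\rho_0\}$.
\end{proof}

\section{Preliminaries on Higgs bundles}\label{pre}
\subsection{The Hitchin section}
Consider the principal triple
\[e_+=\sum_{i=1}^{r-1}\sqrt{i(r-i)}\,E_{i,i+1},\qquad e_-=e_+^*,\qquad e_0=[e_+,e_-].\]
Under this triple, $\mathfrak{sl}(r,\C)=V_1\oplus\dots\oplus V_{r-1}$, where $V_j$ is irreducible with highest vector $e_+^j$. The $V_j$ are orthogonal for the trace form. A matrix $X$ has \emph{weight} $m$ if $[e_0,X]=2mX$.

The words \emph{symmetric} and \emph{skew} refer to transposition across the antidiagonal. Thus $e_\pm$ are symmetric. The skew matrices form a Lie algebra $\fk\cong\mathfrak{so}(r,\C)$. The weight $m$ line of $V_j$ lies in $\fk$ exactly when $j-m$ is odd.

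The Higgs bundle of $q$ is $E=\bigoplus_{i=1}^rK^{(r+1-2i)/2}$, where $K$ is the canonical bundle, with
\[\phi=\Phi\,dz,\qquad\Phi=e_-+\sum_{k=2}^rq_ke_+^{k-1}.\]
A metric $h$ with matrix $H$ is harmonic if $\partial_{\bar z}(H^{-1}\partial_zH)=[\Phi,H^{-1}\Phi^*H]$. For $q=0$ we have the solution $h_0$ with matrix $H_0=\rho^{e_0}$. We write $H=H_0^{1/2}e^uH_0^{1/2}$ with $u$ Hermitian, and call $h$ \emph{real} if $u$ takes values in $\fk$.

\begin{thm}[{Li--Mochizuki \cite[Theorems 1.1 and 1.2]{LM23}}]\label{LM}
For every $q$ there is a real harmonic metric $h$ such that $\det h\le\det h_0$ on the span of the first $k$ summands of $E$, for each $k$, and whose energy density is at least that of $h_0$. If $q$ is bounded, such a metric is unique.
\end{thm}

These are the canonical metrics. The paper \cite{LM23} uses a different normal form for $\Phi$. By Kostant's slice theorem \cite{Kos}, the two differ by a constant diagonal conjugation, a weighted homogeneous polynomial change of $q$, and a unipotent gauge transformation preserving the symmetric pairing. This does not affect the statement.

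From now on we use the frame that is unitary for $h_0$, and $\nabla$ is the Chern connection of $h_0$. In this frame $\rho\Phi$ becomes
\[A=e_-+\sum_{k=2}^r\rho^kq_ke_+^{k-1},\]
and Hitchin's equation is
\begin{equation}\label{N}
\cN(u,q):=-\rho^2\nabla_{\bar z}(e^{-u}\nabla_ze^u)+e_0+[A,e^{-u}A^*e^u]=0 .
\end{equation}
If $u$ takes values in $\fk$, so does $\cN(u,q)$. The equation is equivariant under conformal isomorphisms $\gamma$, where the pull-back $\gamma^*u$ is $u\circ\gamma$ with its weight $m$ part multiplied by $(\gamma'/|\gamma'|)^m$. On the upper half-plane one has to take $\rho=2y$.

For bounded $q$, let $u(q)$ be the canonical solution. Put $A^{*_h}=e^{-u}A^*e^u$ and
\[F(q,z)=[A,A^{*_h}](z)\in\fk .\]
The zeros of $F$ are the flat points, and $|F(\gamma^*q,z)|=|F(q,\gamma z)|$.

\subsection{Dependence on the differentials}
Let $C_b^{k,\alpha}$ be the space of $\fk$-valued functions whose H\"older norms on hyperbolic unit disks, defined with $\nabla$, are uniformly bounded.

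Let $\mathbf v$ be the first vector of the frame. The matrix with columns $\mathbf v,A\mathbf v,\dots,A^{r-1}\mathbf v$ is triangular with constant nonzero diagonal. So it and its inverse are bounded in terms of $\|q\|$. In particular, every matrix that commutes with $A$ is a polynomial in $A$.

\begin{lem}\label{Liou}
If $q$ is bounded, then every bounded holomorphic endomorphism that commutes with $\phi$ is pointwise a scalar.
\end{lem}
\begin{proof}
Write it as $\sum_{k<r}b_k\Phi^k$ with $b_k$ holomorphic. Applying it to $\mathbf v$ shows that $|b_k|\le C\rho^k$. By the maximum principle, $b_k=0$ for $k\ge1$.
\end{proof}

\begin{lem}\label{bounds}
For $\|q\|\le M$, the solution $u(q)$ is bounded in each $C_b^{k,\alpha}$ in terms of $M$. It is the only bounded Hermitian $\fk$-valued solution of \eqref{N}. If $q_n\to q$ weakly, then $u(q_n)\to u(q)$ in $C^\infty_{loc}$.
\end{lem}
\begin{proof}
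Simpson's main estimate \cite[Proposition 2.1]{Moc} gives $|A|_h\le C(M)$, and Theorem \ref{LM} gives $|\mathbf v|_h\le1$. So the vectors $A^k\mathbf v$ have bounded $h$-norm, and $h\le Ch_0$. Since $\det h=\det h_0$, the function $u$ is bounded. The derivatives of a bounded solution are bounded by the standard interior estimates; see \cite[\S2.2]{LM23}.

Let $h_1,h_2$ be two bounded solutions and put $s=h_1^{-1}h_2$. By \cite[Lemma 3.1]{Sim}, $\tr s$ is subharmonic, and it is constant only if $s$ is holomorphic and commutes with $\phi$. Move the points of a maximizing sequence for $\tr s$ to $0$ and pass to a limit. In the limit $\tr s$ has an interior maximum, so $s=1$ by Lemma \ref{Liou}. Hence $\sup\tr s=r$ for the original pair, and $h_1=h_2$.

The last assertion follows from the bounds and uniqueness.
\end{proof}

Let $L_q=\partial_u\cN(u(q),q)$. It is a complex linear elliptic operator on $\fk$-valued functions.

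\begin{lem}\label{inv}
The operator $L_q:C_b^{k+2,\alpha}\to C_b^{k,\alpha}$ is invertible, and $\sup|v|\le C\sup|L_qv|$. The norm of the inverse and the constant $C$ are bounded in terms of $\|q\|$.
\end{lem}
\begin{proof}
Replace $v$ by $e^{-u}d\exp_u(v)$, which is a bounded invertible change of unknown. The operator becomes
\[L'v=-\rho^2\nabla_{\bar z}^h\nabla^h_zv+[A,[A^{*_h},v]].\]
Hitchin's equation gives
\[\triangle|v|_h^2\ge\rho^2|\nabla_{\bar z}v|_h^2+|[A,v]|_h^2-2\operatorname{Re}h(L'v,v).\]
We claim that $\sup|v|\le C\sup|(L'+t)v|$, uniformly for $t\in[0,1]$ and $\|q\|\le M$. If not, we recenter a normalized sequence of counterexamples and pass to a limit. We obtain a nonzero solution of $(L'+t)v=0$ for which $|v|_h$ attains its maximum. By the inequality above, $v$ is holomorphic and commutes with $\phi$. As $v$ is traceless, this contradicts Lemma \ref{Liou}.

The operator $L'+1$ is invertible, by exhaustion and the maximum principle. Schauder estimates and the continuity method finish the proof.
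\end{proof}

\begin{prop}\label{reg}
The map $u:\cB\to C_b^{k,\alpha}$ is real analytic, and each of its derivatives is bounded on bounded sets. The functions $u$ and $F$ are regular.
\end{prop}
\begin{proof}
Treat $q$ and $\bar q$ in \eqref{N} as independent variables. Then $\cN$ is a holomorphic map of Banach spaces. By Lemma \ref{inv} and the implicit function theorem, $u(q)$ extends to a bounded holomorphic family of solutions on a ball about $(q,\bar q)$, whose radius depends only on a bound for $\|q\|$.

For real parameters, $u\mapsto u^*$ preserves solutions. So the extension is Hermitian there, and it is canonical by Lemma \ref{bounds}. Cauchy's estimates bound the derivatives.

On a finite-dimensional complex family, $H$ is annihilated by the Laplacian in the parameters. Adding this Laplacian to Hitchin's equation gives an analytic elliptic system. So $H$ is jointly analytic in the parameters and $z$ \cite{Morrey}.

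Finally, let $q_n$ and $w_{n,i}$ converge weakly. The functions $(t,z)\mapsto u(q_n+\sum t_iw_{n,i})(z)$ converge pointwise by Lemma \ref{bounds}. They are bounded in every $C^k_{loc}$, so they converge smoothly.
\end{proof}

At $q=0$ we have $L_0=\nabla^*\nabla+j(j+1)-m^2$ on the weight $m$ line of $V_j$. On the upper half-plane, this operator acts on $c(y)e^{i\xi x}$ by
\begin{equation}\label{L0}
c\longmapsto-y^2c''+\big((\xi y-m)^2+j(j+1)-m^2\big)c .
\end{equation}

\section{Flat points do not persist}\label{flat}
\begin{thm}\label{nopersist}
Let $r\ge3$ and let $\cQ$ be $\cB$ or $\cB_0$. Then $F$ has no persistent zero.
\end{thm}

If $r=3$ and $\cQ=\cB_0$, the complete solution of \cite{DL22} is bounded, so it is canonical. By \cite[Theorem 1.1]{DL22}, $F$ then has no zero at all. We exclude this case from now on.

Suppose there is a persistent zero at $q\in\cP$. The space $\cP$ and the algebra $\cA$ are invariant under $\Aut(\D)$, so we may assume that $z(q)=0$. We keep $q$ fixed for the rest of the section.

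\subsection{Oscillating perturbations}
Extend derivatives in $q$ complex multilinearly to $\cQ\oplus\overline\cQ$. Let $\lambda$ be a large integer, and let $\lambda/2\le\nu\le3\lambda$ be an integer. The tuple whose only nonzero entry is
\[w=z^\nu\Big(\frac{\lambda\,dz}{iz}\Big)^k\]
is called a \emph{wave of frequency} $\nu$. Its conjugate in $\overline\cQ$ is a wave of frequency $-\nu$. We require $k\ge3$ if $\cQ=\cB_0$. Waves satisfy
\begin{equation}\label{wave}
|w|\le C(\lambda\rho)^ke^{-\lambda\rho/8},
\end{equation}
and the rotation $\tau_\theta(z)=e^{i\theta}z$ multiplies a wave of frequency $\nu$ by $e^{i\nu\theta}$.

A \emph{test family} consists of $p\in\{2,3\}$ waves $w_1,\dots,w_p$ of fixed degrees, with frequencies $\xi_1\lambda+n,\ \xi_2\lambda,\dots,\xi_p\lambda$. Here $n$ is a fixed integer, and $(\xi_i)$ is $\pm(1,-1)$ or $\pm(1,1,-2)$. The total frequency is $n$. For large $\lambda$, the total frequency of every nonempty proper subfamily has modulus at least $\lambda/2$.

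\begin{lem}\label{loc}
Let $v$ be the derivative of $u$ at $q$ in the directions of a nonempty proper subfamily of a test family, and of finitely many fixed elements of $\cP$. Then for all $a,b$,
\[|\nabla^av|\le C_{a,b}\min\big(1,(\lambda\rho)^{-b}\big).\]
\end{lem}
\begin{proof}
Let $\nu$ be the total frequency of the subfamily. Let $v_\theta$ be the same derivative, after $q$ and the fixed directions are replaced by their pull-backs under $\tau_{-\theta}$. These pull-backs depend smoothly on $\theta$ in the norm of $\cB$. By Proposition \ref{reg}, all $\theta$-derivatives of $v_\theta$ are bounded in every $C_b^{k,\alpha}$, uniformly in $\lambda$.

Equivariance gives $e^{i\nu\theta}v=\tau_\theta^*v_\theta$. Differentiate $b$ times at $\theta=0$. The left side gives $(i\nu)^bv$. On the right side, each derivative along the rotation field costs at most a factor $C\rho^{-1}$.
\end{proof}

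For a test family, put $v_\lambda=D^pu(q)[w_1,\dots,w_p]$ and $S_\lambda=L_qv_\lambda$. Differentiating \eqref{N} expresses $S_\lambda$ as a sum of products of bounded factors. Each product contains a wave or a derivative of $u$ along a nonempty proper subfamily. So \eqref{wave} and Lemma \ref{loc} give
\begin{equation}\label{Sbound}
|S_\lambda|\le C_b\min\big(1,(\lambda\rho)^{-b}\big)\qquad\text{for all }b.
\end{equation}

\begin{lem}\label{ell}
There is a nonzero complex linear form $\ell$ on $\fk$ such that $\ell(v_\lambda(0))=O(\lambda^{-\infty})$ for every test family.
\end{lem}
\begin{proof}
By \eqref{wave} and Lemma \ref{loc}, the derivative of any element of $\cA$ along a nonempty proper subfamily is $O(\lambda^{-\infty})$ at $(q,0)$. By implicit differentiation, the same holds for the function $z(\cdot)$. Differentiate the identity $F(q',z(q'))=0$ along the whole family. This gives
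\[\partial_uF\big(v_\lambda(0)\big)\in\C\,\partial_xF+\C\,\partial_yF+O(\lambda^{-\infty}),\]
where $\partial_uF$ is the derivative of $[A,e^{-u}A^*e^u]$ in $u$, and all terms are evaluated at $(q,0)$.

Up to the change of unknown in Lemma \ref{inv}, $\partial_uF=\ad A\circ\ad A^{*_h}$. At the flat point $A$ is normal, so the kernel of this map is the centralizer of $A$. The centralizer consists of polynomials in $A$, which are symmetric. Hence $\partial_uF$ is an automorphism of $\fk$.

Since $\dim\fk\ge3$, some nonzero linear form kills $\partial_xF$ and $\partial_yF$. Let $\ell$ be its composition with $\partial_uF$.
\end{proof}

\subsection{The Green function}
By Lemma \ref{inv}, the functional $S\mapsto\ell((L_q^{-1}S)(0))$ is bounded in the sup norm. On compactly supported $S$ it is therefore given by a finite $\fk$-valued measure $G$, which solves $L_q^tG=\ell\,\delta_0$. Here the transpose is taken for the trace form and hyperbolic area.

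By elliptic regularity, $G$ is an integrable function, analytic on $\D\setminus\{0\}$ and not identically zero there. For all $S\in C_b^{0,\alpha}$ we have
\begin{equation}\label{Green}
\ell\big((L_q^{-1}S)(0)\big)=\int_\D\tr(GS)\,dA_{g_\D}.
\end{equation}
To see this, cut off $S$ and pass to the limit, using the uniqueness of bounded solutions.

Near $\partial\D$ we use the \emph{polar frame}, in which the weight $m$ part of a matrix at $z=|z|e^{i\theta}$ is multiplied by $(ie^{i\theta})^m$. In this frame rotations act by translation in $\theta$.

\begin{lem}\label{asym}
There are $j\in\{1,\dots,r-1\}$ and a continuous function $G_0:S^1\to V_j\cap\fk$, not identically zero, such that in the polar frame
\[G=\rho^{j+1}G_0(\theta)+O(\rho^{j+1+1/5}).\]
\end{lem}
\begin{proof}
\emph{Step 1: the coefficients.} Since $q\in\cP$, we have $|q|=O(\rho^2)$. So $u(q)$ tends to $0$ at $\partial\D$, by Lemma \ref{bounds}. By \cite[Lemma 3.1]{Sim},
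\[\triangle\log\tr e^u\ge-C|\cN(0,q)|\ge-C\rho^2=C\triangle\rho .\]
The maximum principle gives $\log(\frac1r\tr e^u)\le C\rho$, so $u=O(\rho^{1/2})$. By interpolation with the bounds of Lemma \ref{bounds}, every derivative of $u$ is $O(\rho^{1/3})$. Since $L_0^t=L_0$, the coefficients of $L_q^t-L_0$ are $O(\rho^{1/3})$.

\emph{Step 2: the order of decay.} As $G$ is integrable, interior estimates show that it is bounded near $\partial\D$. Let $s_*\ge0$ be the supremum of those $s$ with $G=O(\rho^s)$. Interior estimates give $\nabla^aG=O(\rho^s)$ for all $a$ and all $s<s_*$. By Lemma \ref{UC} and analyticity, $s_*<\infty$.

\emph{Step 3: angular derivatives.} By equivariance, $\tau_\theta^*G$ is the Green function for $\tau_\theta^*q$ and a rotated form $\ell$. So it depends smoothly on $\theta$ as a functional on $C_b^{0,\alpha}$. Thus each $\partial_\theta^bG$ is bounded in a negative Sobolev norm on unit disks, uniformly.

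Now differentiate the equation $L^t_{\tau_\theta^*q}(\tau_\theta^*G)=0$ in $\theta$, away from $0$. The $\theta$-derivatives of the operator have bounded coefficients, with bounded derivatives. By interior estimates and induction on $b$, each $\partial_\theta^bG$ is bounded near $\partial\D$, together with its covariant derivatives. Interpolating on circles, we get $\partial_\theta^bG=O(\rho^s)$ for all $b$ and all $s<s_*$.

\emph{Step 4: the leading term.} On $V_j\cap\fk$, the operator $L_0$ equals $-\rho^2\partial_\rho^2+j(j+1)$ plus $\rho$ times an operator in $\rho\partial_\rho$ and $\partial_\theta$ of order two with bounded coefficients. So the $V_j$-component $G_j$ of $G$ satisfies, uniformly in $\theta$,
\[-\rho^2\partial_\rho^2G_j+j(j+1)G_j=O(\rho^{s_*+1/4}).\]
The homogeneous solutions are $\rho^{j+1}$ and $\rho^{-j}$, and the second is excluded because $G$ is bounded. Variation of constants gives
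\[G_j=\rho^{j+1}c_j(\theta)+O(\rho^{s_*+1/5})\]
with $c_j$ continuous, where we take $c_j=0$ if $j+1\ge s_*+1/5$. By the definition of $s_*$, there is a $j$ with $j+1=s_*$ and $c_j\not\equiv0$, and all the other $c_j$ vanish.
\end{proof}

\subsection{Reduction to the half-plane}
On the upper half-plane with coordinate $\zeta=x+iy$, take the zero tuple as background. Replace each wave of a test family by $e^{i\xi_i\zeta}d\zeta^{k}$ if $\xi_i>0$, and by the conjugate of $e^{i|\xi_i|\zeta}d\zeta^{k}$ if $\xi_i<0$. These differentials are bounded.

Let $S^0$ be the result of applying $L_0$ to the corresponding $p$-th derivative of $u$. Since $\sum\xi_i=0$, it depends only on $y$. With $j$ as in Lemma \ref{asym}, put
\[T=\int_0^\infty y^{j-1}S^0(y)\,dy\in\fk .\]

\begin{lem}\label{orth}
For every test family, $\tr(G_0(\theta)T)=0$ for all $\theta$.
\end{lem}
\begin{proof}
Fix $\theta$ and consider the conformal isomorphisms
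\[\gamma_\lambda(\zeta)=e^{i\theta}\frac{2\lambda+i\zeta}{2\lambda-i\zeta}\]
from the half-plane to $\D$. Then $\gamma_\lambda^*q\to0$ weakly. If $w$ is a wave of frequency $\nu$, then $e^{-i\nu\theta}\gamma_\lambda^*w$ converges weakly to the corresponding differential above.

Along the imaginary axis, pull-back by $\gamma_\lambda$ gives the polar frame, and $\lambda\rho(\gamma_\lambda(iy))\to2y$. By equivariance and Proposition \ref{reg},
\[S_\lambda(\gamma_\lambda(iy))\longrightarrow e^{in\theta}S^0(y).\]
The area form is $2\rho^{-2}d\rho\,d\theta$. By \eqref{Sbound}, Lemma \ref{asym} and dominated convergence, $T$ is well defined and
\[\lambda^j\int_\D\tr(GS_\lambda)\,dA_{g_\D}\longrightarrow2^{j+1}\int_0^{2\pi}e^{in\theta}\tr(G_0(\theta)T)\,d\theta .\]
By \eqref{Green} and Lemma \ref{ell}, the left side tends to $0$. The integer $n$ is arbitrary and $T$ does not depend on it, so the lemma follows.
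\end{proof}

\begin{lem}\label{alg}
For each $0\le m\le r-2$, there is a test family for which $T$ is a nonzero multiple of $Y_m=E_{1,1+m}-E_{r-m,r}$. The conjugate family gives a nonzero multiple of $Y_m^*$.
\end{lem}
\begin{proof}
Write $A=e_-+a$ and $A^*=e_++b$. Since $[a,e_+]=[e_-,b]=0$, equation \eqref{N} reads
\begin{equation}\label{expand}
L_0u+[a,b]+[a,[e_+,u]]+[e_-,[b,u]]+[a,[b,u]]+O(u^2)=0 .
\end{equation}
In particular the first derivative of $u$ at $q=0$ vanishes, and so does its second derivative along two holomorphic waves.

\emph{Two waves.} Take
\[a=(2y)^re^{i\zeta}e_+^{r-1},\qquad b=(2y)^{r-m}e^{-i\bar\zeta}e_-^{r-1-m}.\]
Then $S^0=-[a,b]$. So $T$ is a nonzero multiple of $[e_+^{r-1},e_-^{r-1-m}]$, which is a positive multiple of $Y_m$. The second wave has degree $r-m$. This settles every case except $m=r-2$ with $\cQ=\cB_0$.

\emph{Three waves.} In the remaining case $r\ge4$. Take two copies of $a$ and one of $b$, where
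\[a=(2y)^{r-1}e^{i\zeta}e_+^{r-2},\qquad b=(2y)^re^{-2i\bar\zeta}e_-^{r-1}.\]
By \eqref{expand}, $S^0=-2[a,[e_+,v]]$, where $v$ is the bounded solution of $L_0v=-[a,b]$.

The matrix $[e_+^{r-2},e_-^{r-1}]$ is a positive multiple of $X=E_{21}-E_{r,r-1}$, which is skew of weight $-1$. Write $X=\sum X_l$ with $X_l\in V_l$. The potential in \eqref{L0} is at least $1$ on each of these lines. So the maximum principle gives $v=-e^{-ix}\sum c_l(y)X_l$ with $c_l>0$. Hence
\[T=\sum_lt_l\,[e_+^{r-2},D_l],\qquad D_l=[e_+,X_l],\quad t_l>0 .\]
Each $D_l$ is a real diagonal symmetric matrix, with entries $d_1^l,d_2^l,\dots,d_2^l,d_1^l$. Also $e_+^{r-2}=c(E_{1,r-1}+E_{2,r})$ with $c>0$. Therefore
\[[e_+^{r-2},D_l]=-c\,(d_1^l-d_2^l)\,Y_{r-2}.\]
On the other hand,
\[\sum_lD_l=[e_+,X]=\sqrt{r-1}\,(E_{11}-E_{22}-E_{r-1,r-1}+E_{rr}).\]
Pairing this with $D_l$ and using the orthogonality of the $V_l$, we find
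\[2\sqrt{r-1}\,(d_1^l-d_2^l)=\tr(D_l^2)\ge0 .\]
These numbers are not all zero. So no cancellation occurs, and $T$ is a nonzero multiple of $Y_{r-2}$.

The last assertion holds because $u$ is Hermitian for real parameters and $L_0$ commutes with $v\mapsto v^*$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{nopersist}]
The space $V_j\cap\fk$ is a sum of weight lines, with weights $|m|\le j-1\le r-2$. For $m\ge0$, the line of weight $-m$ is spanned by $W=(\ad e_+)^{j-m}e_-^j$. As $e_+\mathbf v=0$, the first column of $W$ is $e_+^{j-m}e_-^j\mathbf v\ne0$. Thus $W_{1+m,1}\ne0$. Since $W$ is skew,
\[\tr(WY_m)=2W_{1+m,1}\ne0 .\]
In the same way, $Y_m^*$ pairs nontrivially with the line of weight $m$. Lemmas \ref{orth} and \ref{alg} now give $G_0\equiv0$, which contradicts Lemma \ref{asym}.
\end{proof}

\section{Bounded differentials and harmonic maps}\label{proofs}
Up to a constant factor, the partial derivatives of $f$ are represented by the $h$-self-adjoint matrices $X=\Phi+\Phi^{*_h}$ and $Y=i(\Phi-\Phi^{*_h})$. For a constant $c_r>0$ we have
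\begin{equation}\label{curv}
[X,Y]=-2i[\Phi,\Phi^{*_h}],\qquad|[X,Y]|\le2|X\wedge Y|,\qquad K_\sigma^N=-c_r\frac{|[X,Y]|^2}{|X\wedge Y|^2}.
\end{equation}
See \cite{Li} for these formulas. The second fundamental form of a harmonic immersion is traceless with respect to $g_\D$. So each of its normal components has nonpositive determinant, and the Gauss equation gives $K_{g_f}\le K_\sigma^N$.

The metric $g_f^{1,1}$ is a constant multiple of $|\Phi|_h^2|dz|^2$, and Simpson's inequality (see \cite[\S3.1]{DL22}) reads
\begin{equation}\label{sub}
\partial_z\partial_{\bar z}\log|\Phi|_h^2\ge|[\Phi,\Phi^{*_h}]|_h^2\big/|\Phi|_h^2 .
\end{equation}

\begin{proof}[Proof of Theorem \ref{quant}]
By Proposition \ref{reg} and Theorem \ref{nopersist}, we can apply Proposition \ref{avoid} with $M+\epsilon$ in place of $M$. We take $\cQ=\cB_0$ if $q_2=0$, and $\cQ=\cB$ otherwise. This gives $q'$ with $|F(q',\cdot)|$ bounded below by a uniform positive constant.

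By Lemma \ref{bounds}, $\rho|X|$ and $\rho|Y|$ are bounded above. By \eqref{curv}, $\rho^2|X\wedge Y|$ is bounded below. So $f$ is a bi-Lipschitz immersion, and $K_{g_f}\le K^N_\sigma\le-\delta$. All constants depend only on $r$, $M$ and $\epsilon$.
\end{proof}

\begin{lem}\label{blow}
If $q$ is unbounded, there are conformal embeddings $\iota_n$ into $\D$ of disks exhausting $\C$ such that $(f\circ\iota_n)^*g_N$ converges in $C^\infty_{loc}$ to a nonzero symmetric tensor with constant coefficients.
\end{lem}
\begin{proof}
The function $\mu=\rho|\Phi|_h$ is unbounded, since it controls the characteristic polynomial. By the usual point selection argument, there are points $z_n$ such that $\mu_n=\mu(z_n)\to\infty$ and $\mu\le2\mu_n$ on the hyperbolic disk of radius $\mu_n^{-1/2}$ about $z_n$. Choose $\gamma_n\in\Aut(\D)$ with $\gamma_n(0)=z_n$, and put $\iota_n(\zeta)=\gamma_n(\zeta/\mu_n)$.

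After composition with isometries of $N$, a subsequence of $f\circ\iota_n$ converges smoothly to a nonconstant harmonic map $\C\to N$ with bounded differential. By \eqref{sub}, its energy density is a bounded subharmonic function, hence constant. Its Hopf differential is bounded and entire, hence constant too.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
Let
\[\cE=\{q\in\cB:\ \inf_z|F(q,z)|=0\}.\]
It is closed by Proposition \ref{reg}. By Proposition \ref{avoid} with $\Gamma$ trivial, it is nowhere dense in $\cB$, and $\cE\cap\cB_0$ is nowhere dense in $\cB_0$.

For $q\in\cB\setminus\cE$, the proof of Theorem \ref{quant} shows that (2), (3) and (4) hold. Clearly (2) implies (1), and (3) implies (4).

Suppose that (4) holds and $q$ is unbounded. By quasi-conformality, the limit tensor in Lemma \ref{blow} is positive definite. It is then a flat metric, so $K_{g_f}(\iota_n(0))\to0$, a contradiction.
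\end{proof}

\begin{proof}[Proof of Theorem \ref{avg}]
If $q$ is bounded, then $g_f^{1,1}$ is bi-Lipschitz to $g_\D$, so (4) holds.

Suppose that $q$ is bounded and (2) fails. By recentering and Lemma \ref{bounds}, we obtain a bounded tuple for which $F$ vanishes on an open set. By analyticity it vanishes everywhere. The Higgs field is then normal and has a cyclic vector at every point, so its eigenvalues are distinct. Its spectral projections are holomorphic and $h$-orthogonal, hence bounded. This contradicts Lemma \ref{Liou}. So (1) implies (2), and (2) implies (3) by \eqref{sub}.

If $q$ is unbounded, Lemma \ref{blow} shows that $g_f^{1,1}$ has arbitrarily large balls that are arbitrarily $C^2$-close to Euclidean balls. So (3) and (4) both fail.
\end{proof}

\begin{thebibliography}{LLLS}
\bibitem[Aur]{Aur} D. Auroux, \emph{Estimated transversality in symplectic geometry and projective maps}, arXiv:math/0010052.
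\bibitem[BH]{BH} Y. Benoist and D. Hulin, \emph{Cubic differentials and hyperbolic convex sets}, J. Differential Geom. 98 (2014).
\bibitem[DL19]{DL19} S. Dai and Q. Li, \emph{Minimal surfaces for Hitchin representations}, J. Differential Geom. 112 (2019).
\bibitem[DL22]{DL22} S. Dai and Q. Li, \emph{Bounded differentials on unit disk and the associated geometry}, arXiv preprint, September 2022.
\bibitem[Don]{Don} S. K. Donaldson, \emph{Symplectic submanifolds and almost-complex geometry}, J. Differential Geom. 44 (1996).
\bibitem[Hit]{Hit} N. J. Hitchin, \emph{Lie groups and Teichm\"uller space}, Topology 31 (1992).
\bibitem[KV]{KV} R. Kohn and M. Vogelius, \emph{Determining conductivity by boundary measurements}, Comm. Pure Appl. Math. 37 (1984).
\bibitem[Kos]{Kos} B. Kostant, \emph{On Whittaker vectors and representation theory}, Invent. Math. 48 (1978).
\bibitem[LT]{LT} F. Labourie and J. Toulisse, \emph{Quasicircles and quasiperiodic surfaces in pseudo-hyperbolic spaces}, Invent. Math. 233 (2023).
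\bibitem[LLLS]{LLLS} M. Lassas, T. Liimatainen, Y.-H. Lin and M. Salo, \emph{Inverse problems for elliptic equations with power type nonlinearities}, arXiv:1903.12562.
\bibitem[Li]{Li} Q. Li, \emph{An introduction to Higgs bundles via harmonic maps}, SIGMA 15 (2019), 035.
\bibitem[LM]{LM23} Q. Li and T. Mochizuki, \emph{Higgs bundles in the Hitchin section over non-compact hyperbolic surfaces}, arXiv:2307.03365.
\bibitem[Maz]{Maz} R. Mazzeo, \emph{Unique continuation at infinity and embedded eigenvalues for asymptotically hyperbolic manifolds}, Amer. J. Math. 113 (1991).
\bibitem[Moc]{Moc} T. Mochizuki, \emph{Asymptotic behaviour of certain families of harmonic bundles on Riemann surfaces}, J. Topol. 9 (2016).
\bibitem[Mor]{Morrey} C. B. Morrey, \emph{On the analyticity of the solutions of analytic non-linear elliptic systems of partial differential equations, I}, Amer. J. Math. 80 (1958).
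\bibitem[Mse]{Morse} A. P. Morse, \emph{The behavior of a function on its critical set}, Ann. of Math. 40 (1939).
\bibitem[ST]{ST} N. Sagman and O. To\v si\'c, \emph{On Hitchin's equations for cyclic $G$-Higgs bundles}, arXiv:2410.20853.
\bibitem[STz]{SaTz} M. Salo and L. Tzou, \emph{Inverse problems for semilinear elliptic PDE with measurements at a single point}, arXiv:2202.05290.
\bibitem[Sim]{Sim} C. T. Simpson, \emph{Constructing variations of Hodge structure using Yang--Mills theory and applications to uniformization}, J. Amer. Math. Soc. 1 (1988).
\bibitem[Wan]{Wan} T. Y.-H. Wan, \emph{Constant mean curvature surface, harmonic maps, and universal Teichm\"uller space}, J. Differential Geom. 35 (1992).
\end{thebibliography}
\end{document}
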